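\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\ep}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Distorting as many parallel planes as possible]{Quasiconformal mappings that distort dimensions of as many parallel planes as possible}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $1\le m<n<p$, we construct a quasiconformal mapping in $W^{1,p}_{\loc}(\R^n;\R^n)$ that attains the Balogh--Monti--Tyson bound for the set of parallel $m$-planes whose dimension is raised to $\alpha$, exactly and for all $\alpha$ at once. For planar mappings with Beltrami coefficient bounded by $k$, we prove the same bound with $1+1/k^2$ in place of $p$. This extends Smirnov's theorem on quasicircles, and the exponent is optimal up to an absolute factor.
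\end{abstract}

\maketitle

\section{Introduction}

A quasiconformal mapping of $\R^n$ can carry a line onto a curve whose Hausdorff dimension (written $\dim$ below) is close to $n$. It cannot do this to all of the parallel lines, because it is absolutely continuous on almost every one of them. The trade-off between the number of distorted lines, or planes, and the amount of distortion is one measure of how flexible these mappings are.

Fix integers $1\le m<n$ and an $m$-dimensional subspace $V$ of $\R^n$. For $p>n$, put
\begin{equation}\label{beta}
\beta(p,\alpha)=(n-m)-p\left(1-\frac m\alpha\right),\qquad m<\alpha\le\frac{pm}{p-(n-m)}.
\end{equation}
The basic upper bound was found in \cite{BMT}.

\begin{theorem}[Balogh--Monti--Tyson]\label{BMT}
Let $f\in W^{1,p}_{\loc}(\R^n;\R^N)$ be continuous, where $p>n$, and let $\alpha$ be as in \eqref{beta}. Then $\cH^\alpha(f(a+V))=0$ for all $a\in V^\perp$ outside a set of zero $\cH^{\beta(p,\alpha)}$-measure.
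\end{theorem}

Random examples in \cite{BMT} show that this cannot be improved for general Sobolev mappings. Quasiconformal examples are harder to find. Planar ones, with no prescribed Sobolev exponent, were obtained by conformal mapping techniques in \cite{BHW}.

\begin{theorem}[Bishop--Hakobyan--Williams]\label{BHW}
Let $n=2$, $m=1$, $1<\alpha<2$, and $0<\beta<2/\alpha-1$. There are a set $E\subseteq V^\perp$ of dimension $\beta$ and a quasiconformal mapping $f$ of $\R^2$ such that $\dim f(F)\ge\alpha\dim F$ for all Borel sets $F\subseteq E+V$.
\end{theorem}

Iterated function systems were then used in \cite{BTW} to treat lines in every dimension.

\begin{theorem}[Balogh--Tyson--Wildrick]\label{BTW}
Let $m=1$, $p>n\ge2$, $1\le\alpha<p/(p-n+1)$, and $\beta<n-1-p(1-1/\alpha)$. There are a set $E\subseteq V^\perp$ with $\dim E>\beta$ and a quasiconformal mapping $\Phi\in W^{1,p}_{\loc}(\R^n;\R^n)$ such that $\dim\Phi(a+V)>\alpha$ for all $a\in E$.
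\end{theorem}

See \cite[Section 4]{Tyson} for a recent survey. Theorem \ref{BTW} approaches the bound of Theorem \ref{BMT} but does not reach it. Its mapping depends on $\alpha$ and $\beta$, and raises dimension only on a Cantor subset of each line. Our main result removes these restrictions and applies to planes of every dimension.

\begin{theorem}\label{main}
Let $1\le m<n<p$, and let $V$ be an $m$-dimensional subspace of $\R^n$. There is a quasiconformal mapping $\Phi\in W^{1,p}_{\loc}(\R^n;\R^n)$ with the following property. For every $\alpha$ as in \eqref{beta}, there is a compact set $E_\alpha\subseteq V^\perp$ such that
$$\dim E_\alpha=\beta(p,\alpha),\qquad \cH^{\beta(p,\alpha)}(E_\alpha)=\infty,$$
and
$$\dim\Phi(F)=\frac\alpha m\dim F\qquad\text{for every }F\subseteq E_\alpha+V.$$
If $p\ge p_0(n)$, then $\Phi$ can be chosen to be $(1+C(n)/\sqrt p)$-quasiconformal.
\end{theorem}

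Here an orientation preserving homeomorphism $f\in W^{1,n}_{\loc}$ is called $K$-quasiconformal if, almost everywhere, the largest singular value of $Df$ is at most $K$ times the smallest. Applying Theorem \ref{BMT} with exponents increasing to $\alpha$, we see that this single mapping satisfies
\begin{equation}\label{spectrum}
\dim\{a\in V^\perp:\dim\Phi(a+V)=\alpha\}=\dim\{a\in V^\perp:\dim\Phi(a+V)\ge\alpha\}=\beta(p,\alpha)
\end{equation}
over the whole range of $\alpha$. Theorem \ref{BTW} follows by taking $m=1$ and increasing $\alpha$ slightly.

Balogh, Tyson, and Wildrick asked for a version of their theorem in terms of the dilatation, and the planar problem is posed again in \cite[Question 4.7]{Tyson}. Write $k=(K-1)/(K+1)$. Astala's theorem \cite{Astala} allows any $p<1+1/k$ in Theorem \ref{BMT}. For a single line this gives the bound $1+k$ on the dimension of the image, whereas Smirnov \cite{Smirnov} proved the bound $1+k^2$. We show that the same gain holds for families of lines of every size.

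\begin{theorem}\label{dilatation}
Let $f\colon\R^2\to\R^2$ be $K$-quasiconformal, $K>1$, and let $L$ be a line through the origin. For $1<\alpha\le1+k^2$,
\begin{equation}\label{smirnov}
\dim\{a\in L^\perp:\dim f(a+L)\ge\alpha\}\le1-\left(1+\frac1{k^2}\right)\left(1-\frac1\alpha\right),
\end{equation}
and this set is empty for $\alpha>1+k^2$. Conversely, there is an absolute constant $C$ such that, for each $K>1$ and some $K$-quasiconformal $f$, this set has dimension $1-Ck^{-2}(1-1/\alpha)$ for every $\alpha>1$ for which that number is nonnegative.
\end{theorem}

Thus the exponent that replaces $p$ is of order $k^{-2}$. We do not determine its exact value, and we prove no analogue of \eqref{smirnov} for $n>2$. Even for one line, Ivrii \cite{Ivrii} has shown that $1+k^2$ is not attained when $k$ is small.

Our construction also gives a sharp statement about a single plane.

\begin{theorem}\label{snow}
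Let $m/n<s<1$. There is a quasiconformal mapping $\Psi$ of $\R^n$ such that $|\Psi(z)-\Psi(z')|\asymp|z-z'|^s$ for all $z,z'\in V$. If $0<s\le m/n$, no mapping from $V$ to $\R^n$ satisfies this estimate.
\end{theorem}

The second assertion is standard. Embeddings in this range of exponents were found by Assouad \cite{Assouad} when $m=1$, and David and Toro \cite{DT} treated hyperplanes when $s$ is close to $1$. Naor and Ren \cite{NR} obtain embeddings of universally bounded distortion when $n$ exceeds a large multiple of $m/s$. We do not control the distortion.

Like the constructions of \cite{GV} and \cite{BTW}, ours repeats one step of bounded dilatation at smaller and smaller scales. The step enlarges a thin slab and folds it into a thicker one, using a definite fraction of the available volume. Snake-like foldings of boxes are classical; see for instance \cite{Guth}. A bent slab is not similar to a flat one, so each folding introduces an error. We keep these errors from accumulating by means of the corrugations of Nash \cite{Nash} and Kuiper \cite{Kuiper}, in the small-slope form used by Lewicka and Pakzad \cite{LP}.

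The proof of \eqref{smirnov} is independent of the construction and does not use holomorphic motions. It rests on a weighted $L^2$ estimate for the Beurling transform with an explicit constant. Other weighted estimates were applied to dimension distortion in \cite{LSU} and \cite{PTU}. Our weights come from a one-dimensional version of the ball growth procedure of Jerrard \cite{Jerrard} and Sandier \cite{Sandier}.

\section{Quasiconformal mappings and iterated folding}

We use two standard facts; see \cite{Vaisala} and \cite{Heinonen}. First, a sequence of $K$-quasiconformal mappings of $\R^n$, under which the images of two given points stay bounded and a definite distance apart, has a subsequence converging locally uniformly to a quasiconformal mapping. Second, a quasiconformal mapping $f$ of $\R^n$ is quasisymmetric. Hence, if $R$ is a cube, $z\in R$, and $|z-z'|\asymp\diam R$, then
\begin{equation}\label{qs}
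|f(z)-f(z')|^n\asymp(\diam f(R))^n\asymp|f(R)|=\int_R\det Df.
\end{equation}

\subsection{Modifying a metric in a slab}

Put $d=n-m$ and write $z=(x,y)\in\R^m\times\R^d$. We may assume that $V=\R^m\times\{0\}$. Let
$$S(r)=\R^m\times[-r,r]^d,\qquad S=S(1).$$
Matrices carry the operator norm. We write $\|u\|_j$ for the supremum of the norms of $u$ and its partial derivatives of order at most $j$. The supremum is taken over $S$ if $u$ is a function of $z$, and over $\R^m$ if $u$ is a function of $x$.

A \emph{metric} is a smooth function $g$ on $S$ whose values are positive definite symmetric $n\times n$ matrices. For $0<\rho\le1$, set $g_\rho(z)=g(\rho z)$. A \emph{modification} is a smooth diffeomorphism $\psi$ of $\R^n$ that equals the identity outside $S(r)$ for some $r<1$, and for which $D\psi$ and $(D\psi)^{-1}$ are bounded. It maps $S$ onto itself and acts on metrics by
$$\psi^*g=D\psi^T(g\circ\psi)D\psi.$$
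Set $\psi^\rho(z)=\rho\psi(z/\rho)$. If $\chi$ and $\varphi$ are modifications, then so is $\psi=\chi\circ\varphi^\rho$, and
\begin{equation}\label{compose}
\psi^*g=\chi^*g\ \text{ outside }S(\rho),\qquad(\psi^*g)_\rho=\varphi^*\big((\chi^*g)_\rho\big).
\end{equation}

\begin{definition}
Let $\delta=1/(4m)$ and $0<\eta<1$. A metric $g$ is \emph{$\eta$-flat} if $\|g-I\|_2\le\delta\eta^2$. It is \emph{weakly $\eta$-flat} if $\|g-I\|_2\le\eta$ and $\|g(\cdot,0)-I\|_1\le\delta\eta^2$.
\end{definition}

An $\eta$-flat metric is weakly $\eta$-flat. It remains $\eta$-flat after precomposition with a contracting homothety of $S$ into itself.

\subsection{Restoring flatness by corrugation}

The first lemma is a form of the basic step of convex integration; compare \cite{LP}.

\begin{lemma}\label{corrugate}
Let $\ep>0$. Let $A$ be a smooth function on $\R^m$ with values in the symmetric $m\times m$ matrices, with $|A-I|\le\delta$ and with bounded derivatives of every order. There are smooth functions $w\colon\R^m\to\R$ and $v\colon\R^m\to\R^m$ such that
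$$|w|\le\ep,\qquad|\nabla w\nabla w^T+Dv+Dv^T-A|\le\ep.$$
The norms $\|w\|_j$ and $\|v\|_j$ are bounded in terms of $j$, $m$, $\ep$, and the bounds on the derivatives of $A$.
\end{lemma}

\begin{proof}
We have
$$A=\sum_{i<j}\sum_\pm\Big(\frac1{4m}\pm\frac{A_{ij}}2\Big)(e_i\pm e_j)(e_i\pm e_j)^T+\sum_i\Big(A_{ii}-\frac{m-1}{2m}\Big)e_ie_i^T,$$
and every coefficient is at least $1/(8m)$. Thus $A=\sum_{i=1}^{m^2}a_i^2\xi_i\xi_i^T$, where the vectors $\xi_i$ are constant and the functions $a_i$ are smooth with controlled derivatives. Starting from $w_0=0$ and $v_0=0$, define
$$u_i=\frac{\sqrt2a_i}{q_i}\sin(q_i\xi_i\cdot x),\qquad w_i=w_{i-1}+u_i,$$
$$v_i=v_{i-1}-u_i\nabla w_{i-1}-\frac{a_i^2}{4q_i}\sin(2q_i\xi_i\cdot x)\,\xi_i,$$
with frequencies $q_i\ge1$ to be chosen. At step $i$, the expression $\nabla w\nabla w^T+Dv+Dv^T$ increases by
$$\nabla u_i\nabla u_i^T-2u_iD^2w_{i-1}-a_i^2\cos(2q_i\xi_i\cdot x)\,\xi_i\xi_i^T+O(1/q_i)=a_i^2\xi_i\xi_i^T+O(1/q_i).$$
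The implied constants depend only on $m$, $\|a_i\|_1$, and $\|w_{i-1}\|_2$. Choose $q_1,q_2,\dots$ in turn so that this error and $|u_i|$ are at most $\ep/m^2$, and take $w=w_{m^2}$ and $v=v_{m^2}$.
\end{proof}

\begin{lemma}\label{correct}
There are constants $\eta_0,\rho_0\in(0,1)$ and $C_0$, depending only on $n$, with the following property. If $\eta\le\eta_0$ and $g$ is weakly $\eta$-flat, then there is a modification $\chi$ such that $g'=(1+\eta^2)^{-1}\chi^*g$ satisfies
\begin{enumerate}
\item[(a)] $|g'-I|\le C_0\eta\le1/2$ on $S$;
\item[(b)] $g'_{\rho_0}$ is weakly $\eta$-flat;
\item[(c)] $\|g'_\rho-I\|_2\le\delta\eta^2/2$ whenever $\rho\le\rho_0\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
All constants $C$ in this proof depend only on $n$. Put $\ep=\delta/(8(n+2))$ and $h(x)=\eta^{-2}(g(x,0)-I)$, so that $\|h\|_1\le\delta$. Mollifying at a scale that depends only on $n$, we obtain
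$$\bar h=\begin{pmatrix}h_{11}&h_{12}\\h_{12}^T&h_{22}\end{pmatrix},\qquad|\bar h|\le\delta,\qquad|\bar h-h|\le\ep,$$
where the blocks correspond to $\R^m\times\R^d$. Each norm $\|\bar h\|_j$ is bounded in terms of $j$ and $n$. Let $w$ and $v$ be given by Lemma \ref{corrugate} for $A=I-h_{11}$.

Fix a unit vector $e\in\R^d$ and a smooth function $\zeta$ on $\R^d$ that equals $1$ near $0$ and is supported in $[-1/2,1/2]^d$. Define
\begin{align*}
X(x,y)&=\zeta(y)\big(-(e\cdot y)\nabla w,\ we\big),\\
Y(x,y)&=\zeta(y)\big(v-h_{12}y,\ \tfrac12(I-h_{22}-|\nabla w|^2ee^T)y\big),
\end{align*}
and $\chi=\id+\eta X+\eta^2Y$. We have $\|X\|_3+\|Y\|_3\le C$. So if $\eta_0$ is small, then $|D\chi-I|\le1/2$, the mapping $\chi$ is a modification, and
\begin{equation}\label{offV}
\|g'-I\|_2\le C\eta.
\end{equation}
This gives (a).

At points of $V$,
$$DX=\begin{pmatrix}0&-\nabla w\,e^T\\e\,\nabla w^T&0\end{pmatrix},\qquad
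DY=\begin{pmatrix}Dv&-h_{12}\\0&\frac12(I-h_{22}-|\nabla w|^2ee^T)\end{pmatrix}.$$
Hence $DX+DX^T=0$ there, and $W=DX^TDX+DY+DY^T$ satisfies
$$W+\bar h=\begin{pmatrix}\nabla w\nabla w^T+Dv+Dv^T+h_{11}&0\\0&I\end{pmatrix}.$$
It follows that $|W+h-I|\le2\ep$ on $V$.

Let $\cR(x)=g(\chi(x,0))-g(x,0)$. Since $|\chi(x,0)-(x,0)|\le\ep\eta+C\eta^2$ and $\|g-I\|_2\le\eta$, we have $|\cR|\le n\ep\eta^2+C\eta^3$. Moreover, for $i\le m$, both terms in
$$\partial_i\cR=\big[(\partial_ig)(\chi(x,0))-(\partial_ig)(x,0)\big]+Dg(\chi(x,0))\big(\partial_i\chi(x,0)-e_i\big)$$
are bounded by $C\eta^2$. Expanding $D\chi^T(I+\eta^2h+\cR)D\chi$ now gives
$$(\chi^*g)(\cdot,0)=I+\eta^2(W+h)+\cR+\cR',\qquad\|\cR'\|_1\le C\eta^3.$$
After decreasing $\eta_0$, we conclude that
\begin{equation}\label{onV}
|g'(\cdot,0)-I|\le(n+2)\ep\eta^2+C\eta^3\le\delta\eta^2/4,\qquad\|g'(\cdot,0)-I\|_1\le C\eta^2.
\end{equation}
By \eqref{offV} and \eqref{onV}, we have $\|g'_\rho-I\|_2\le\delta\eta^2/4+C\rho\eta$, and the first derivatives of $g'_\rho(\cdot,0)$ are at most $C\rho\eta^2$. Both (b) and (c) follow if $\rho_0$ is small enough.
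\end{proof}

\subsection{Folding a slab efficiently}

If a modification enlarges $S(r)$ by a factor $\Lambda$ in all directions, then comparing volumes shows that $\Lambda^nr^d\lesssim1$. The next lemma attains this bound up to a constant.

\begin{lemma}\label{fold}
For every $\ep\in(0,1)$ there is $c>0$ such that the following holds for all sufficiently large $\Lambda$. With $r=c\Lambda^{-n/d}$, there is a modification $\varphi$ for which $G(z)=\varphi(rz)/(\Lambda r)$ satisfies
$$|DG^TDG-I|\le\ep\ \text{ on }S,\qquad\|DG\|_2\le C(n).$$
\end{lemma}

\begin{proof}
Put $\mu=\Lambda^{1/d}$, and let $\ep'>0$ be small in terms of $\ep$ and $n$.

\emph{Step 1: a planar fold.} Fix a smooth embedded curve in the $(s,t)$-plane shaped like a square wave with rounded corners. Precisely, it is invariant under a translation by $(\ell,0)$, its first coordinate is nondecreasing, and each period meets the strip $|t|\le2$ in two vertical segments that cross the strip. After dilating it, we may assume that its curvature and the first two arclength derivatives of its curvature are at most $\ep'$ in absolute value, and that its closed normal neighborhood of radius $1$ is embedded.

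Cut the curve along $t=0$, move the upper and lower parts apart, and insert vertical segments so that one period has length $\mu\ell$. This is possible for large $\mu$. Let $\Gamma$ be the arclength parametrization of the new curve, so that $\Gamma(s+\mu\ell)=\Gamma(s)+(\ell,0)$, and let $\nu$ be its left unit normal. Then
$$\Theta(s,t)=\Gamma(s)+t\nu(s),\qquad|t|\le1,$$
is still an embedding. The singular values of $D\Theta$ lie in $[1-\ep',1+\ep']$, and the derivatives of $\Theta$ of orders one to three are bounded by an absolute constant. Its image lies in $|t|<B\mu$ for some $B\ge n$ independent of $\mu$.

Both $\Theta$ and $P_0(s,t)=(s/\mu,t)$ induce embeddings
$$(\R/\mu\ell\Z)\times[-1,1]\longrightarrow(\R/\ell\Z)\times(-B\mu,B\mu).$$
These embeddings are isotopic. Indeed, the curves $\Gamma_\tau(s)=(1-\tau)(s/\mu,0)+\tau\Gamma(s)$, $0\le\tau\le1$, are regular and embedded, since for $\tau<1$ the first coordinate has positive derivative. Let $\nu_\tau$ be their left unit normals. By compactness, there is $\sigma\in(0,1)$ such that all of the mappings $\Gamma_\tau(s)+\sigma t\nu_\tau(s)$ are embeddings. They join $P_0(s,\sigma t)$ to $\Theta(s,\sigma t)$, and at both ends we may increase $\sigma$ to $1$.

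An isotopy of a compact submanifold in a manifold without boundary extends to a compactly supported ambient isotopy \cite[Chapter 8, Theorem 1.3]{Hirsch}. Lift this ambient isotopy to the plane and precompose it with $P_0$. We obtain a smooth family of diffeomorphisms $P_\tau$ of $\R^2$, $0\le\tau\le1$, starting at $P_0$, such that $P_\tau(s+\mu\ell,t)=P_\tau(s,t)+(\ell,0)$ and
$$P_\tau=P_0\ \text{ for }|t|\ge B\mu,\qquad P_1=\Theta\ \text{ for }|t|\le1.$$

\emph{Step 2: folding in each pair of directions.} Let $r_i=(B\mu)^{i-1}$ and $R=2r_{m+1}$. Fix a smooth function $\zeta\colon\R\to[0,1]$ that equals $1$ on $[-1/2,1/2]$ and vanishes outside $[-3/4,3/4]$. For $i\le m$ and $j\le d$, let $T_{ij}$ act on two coordinates by
$$(x_i,y_j)\mapsto r_iP_\tau(x_i/r_i,y_j/r_i),\qquad\tau=\prod_{l\ne j}\zeta(y_l/R),$$
and leave the other coordinates fixed. This is a diffeomorphism, because $\tau$ depends only on coordinates that are fixed. Outside $S(3R/4)$, it merely divides $x_i$ by $\mu$. By periodicity, $DT_{ij}$ and its inverse are bounded.

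Let $T$ be the result of applying $T_{11},\dots,T_{1d}$, then $T_{21},\dots,T_{2d}$, and so on. Then $T(x,y)=(x/\Lambda,y)$ outside $S(3R/4)$. Now follow a point that starts in $S$. When $T_{ij}$ is applied to it, we have $|y_j|\le r_i$, and $|y_l|\le r_{i+1}\le R/2$ for all $l$. So $T_{ij}$ acts there by $r_i\Theta(\cdot/r_i)$, and afterwards $|y_j|\le r_{i+1}$. The singular values of $DT$ on $S$ therefore lie between $(1-\ep')^{md}$ and $(1+\ep')^{md}$. Since $r_i\ge1$, the chain rule also gives $\|DT\|_2\le C(n)$.

\emph{Step 3: rescaling.} Choose a radial diffeomorphism $u$ of $\R^d$ with $u(y)=\Lambda y$ for $|y|\le1/(2\Lambda)$ and $u(y)=y$ for $|y|\ge3/4$. Then
$$\varphi(x,y)=R^{-1}T(R\Lambda x,Ru(y))$$
is the identity outside $S(3/4)$, and it is a modification. Put $r=1/(R\Lambda)=\frac12B^{-m}\Lambda^{-n/d}$. Since $R\ge2\sqrt d$, we have $\varphi(rz)=\Lambda rT(z)$ for $z\in S$. Thus $G=T$ on $S$.
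\end{proof}

We combine the last two lemmas into a step that can be repeated indefinitely.

\begin{proposition}\label{step}
Let $p>n$. There are an odd integer $b\ge5$ and constants $\eta\in(0,1)$ and $K,C_1\ge1$ such that, with $\lambda=b^{d/p}$, every $\eta$-flat metric $g$ admits a modification $\psi$ for which
\begin{enumerate}
\item[(i)] $\lambda^{-2}(\psi^*g)_{1/b}$ is $\eta$-flat;
\item[(ii)] at each point of $S$, the eigenvalues of $\psi^*g$ lie in $[1/C_1,C_1]$ and their ratios are at most $K^2$.
\end{enumerate}
If $p\ge p_0(n)$, we may take $K\le1+C(n)/\sqrt p$.
\end{proposition}

\begin{proof}
Take $\eta=\eta_0$, let $b$ be large, and put $\Lambda=\lambda/\sqrt{1+\eta^2}$. Let $\chi$ and $g'$ be given by Lemma \ref{correct}. Let $\varphi$, $G$, and $r$ be given by Lemma \ref{fold} with $\ep=\delta\eta^2/4$. Set $\rho=\rho_0\eta$ and $\psi=\chi\circ\varphi^\rho$. Since $\varphi$ does not depend on $g$, property (ii) follows from Lemma \ref{correct}(a).

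By \eqref{compose},
$$g'':=\lambda^{-2}(\psi^*g)_{\rho r}=DG^T\,g'_\rho(\Lambda rG)\,DG.$$
Lemma \ref{correct}(c) gives $|g''-I|\le\ep+(1+\ep)\delta\eta^2/2\le\delta\eta^2$. For large $b$ we have $\Lambda r\le1$, and hence $\|g''\|_2\le C(n)$. Consequently, there is $\rho_1=\rho_1(n)>0$ such that $g''_t$ is $\eta$-flat for all $t\le\rho_1$. So (i) holds if $1/b\le\rho_1\rho r$. This is true for large $b$, because $r\ge cb^{-n/p}$ and $p>n$.

When $p$ is large, we use corrugations alone. Fix an odd integer $b_0\ge\max\{5,1/\rho_0\}$, and define $\eta$ by $(1+\eta^2)^{p/2}=b_0^{2d}$. For $p\ge p_0(n)$, we have $\eta\le C(n)/\sqrt p\le\eta_0$. Choose an integer $J\ge1$ with $b_0^{-J}\le\eta$, and put $b=b_0^{2J}$. Then $\lambda=(1+\eta^2)^{J/2}$.

By Lemma \ref{correct}(b), we may apply that lemma $J$ times, each time to the metric $g'_{\rho_0}$ produced by the previous application. Let $\chi_1,\dots,\chi_J$ be the resulting modifications, and set
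$$\psi=\chi_1\circ\chi_2^{\rho_0}\circ\dots\circ\chi_J^{\rho_0^{J-1}}.$$
Since $1/b\le\rho_0^J\eta$, property (i) follows from \eqref{compose} and Lemma \ref{correct}(c). By Lemma \ref{correct}(a), at each point of $S$ there is $j\in\{1,\dots,J\}$ with $|(1+\eta^2)^{-j}\psi^*g-I|\le C_0\eta$. This gives (ii) with $K^2=(1+C_0\eta)/(1-C_0\eta)$.
\end{proof}

\subsection{Quasiconformal mappings generated by patterns}

Fix $p>n$ and the constants of Proposition \ref{step}. Divide $[-1,1]^d$ repeatedly into $b^d$ equal closed cubes, so that the cubes of generation $j\ge0$ have side $2b^{-j}$. Since $b$ is odd, each cube $Q$ has a concentric child $\widehat Q$.

\begin{definition}
A family $\cF$ of these cubes is a \emph{pattern} if $Q'\subseteq\widehat Q$ whenever $Q,Q'\in\cF$ and $Q'\subsetneq Q$. For any cube $Q$ of the subdivision, $N(Q)$ is the number of members of $\cF$ that strictly contain $Q$. For $y\in\R^d$, $N(y)$ is the number of members that contain $y$.
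\end{definition}

\begin{proposition}\label{pattern}
For every pattern $\cF$ there is a $K$-quasiconformal mapping $\Phi$ of $\R^n$, equal to the identity outside $S$, such that
\begin{equation}\label{deriv}
|D\Phi(x,y)|\asymp\lambda^{N(y)}\quad\text{almost everywhere}.
\end{equation}
If $Q$ is a cube of generation $j$, $z\in\R^m\times Q$, and $b^{-j-1}\le|z-z'|\le b^{-j}$, then
\begin{equation}\label{twopoint}
|\Phi(z)-\Phi(z')|\asymp\lambda^{N(Q)}|z-z'|.
\end{equation}
The implied constants depend only on $n$ and $p$.
\end{proposition}

\begin{proof}
Let $Q$ be any cube of the subdivision. The maximal members of $\cF$ contained in $Q$ have total measure at most $|Q|$. The members strictly inside a given member cover at most the fraction $b^{-d}$ of it. Hence
$$|\{y\in Q:N(y)\ge N(Q)+i+1\}|\le b^{-di}|Q|,\qquad i\ge0.$$
In particular, $N(y)<\infty$ almost everywhere. Since $\lambda^n<b^d$, we also get
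\begin{equation}\label{average}
\int_Q\lambda^{nN(y)}\,dy\asymp\lambda^{nN(Q)}|Q|.
\end{equation}

If $Q$ has generation $j$ and center $y_Q$, let $\sigma_Q(z)=(0,y_Q)+b^{-j}z$. This maps $S$ onto $\R^m\times Q$. Call $Q$ \emph{available} if $Q\subseteq\widehat P$ for every $P\in\cF$ that strictly contains $Q$. Members of $\cF$ are available, and so is the parent of an available cube.

We construct diffeomorphisms $\Phi_j$, beginning with $\Phi_0=\id$, such that
$$g^Q=\lambda^{-2N(Q)}(D\Phi_j^TD\Phi_j)\circ\sigma_Q$$
is $\eta$-flat for every available cube $Q$ of generation $j$. Suppose that $\Phi_j$ is given. For each $Q\in\cF$ of generation $j$, let $\psi_Q$ be the modification that Proposition \ref{step} assigns to $g^Q$, and put
$$\Phi_{j+1}=\Phi_j\circ\sigma_Q\circ\psi_Q\circ\sigma_Q^{-1}\quad\text{on }\R^m\times Q.$$
Elsewhere put $\Phi_{j+1}=\Phi_j$. Then $\Phi_{j+1}$ is a diffeomorphism, and for these cubes
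\begin{equation}\label{newmetric}
(D\Phi_{j+1}^TD\Phi_{j+1})\circ\sigma_Q=\lambda^{2N(Q)}\psi_Q^*g^Q\quad\text{on }S.
\end{equation}
Let $Q'$ be an available cube of generation $j+1$, with parent $Q$. If $Q\in\cF$, then $Q'=\widehat Q$ and $N(Q')=N(Q)+1$, so $g^{Q'}$ is $\eta$-flat by Proposition \ref{step}(i). Otherwise, $g^{Q'}$ is $g^Q$ precomposed with a contracting homothety, and is again $\eta$-flat. This completes the induction.

Now let $y$ lie on no cube boundary. If $y$ is in no member of $\cF$ of generation less than $j$, then $D\Phi_j(x,y)=I$. Otherwise, apply \eqref{newmetric} to the smallest such member $Q$. By Proposition \ref{step}(ii), the singular values of $D\Phi_j(x,y)$ are comparable to $\lambda^{N(Q)}$ and their ratios are at most $K$. Thus every $\Phi_j$ is $K$-quasiconformal. These mappings are the identity outside $S$, so a subsequence converges to a quasiconformal mapping $\Phi$.

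Consider the set of $(x,y)$ such that $y$ lies in no member of $\cF$ of generation $j$ or more. On this set $\Phi=\Phi_j$, and hence $D\Phi=D\Phi_j$ almost everywhere on it. As $j\to\infty$, these sets exhaust almost all of $\R^n$. Therefore $\Phi$ is $K$-quasiconformal and satisfies \eqref{deriv}.

Finally, apply \eqref{qs} to an $n$-dimensional cube $R=R'\times Q$ that contains $z$. By \eqref{deriv} and \eqref{average}, $\int_R\det D\Phi\asymp\lambda^{nN(Q)}b^{-nj}$. This is \eqref{twopoint}.
\end{proof}

\section{Quasiconformal mappings that attain the maximal frequency of distortion}

Theorems \ref{snow} and \ref{main} now reduce to the choice of a pattern. We begin with the simpler one.

\begin{proof}[Proof of Theorem \ref{snow}]
Take $p=d/(1-s)>n$, and let $\cF$ consist of all cubes centered at the origin. By \eqref{twopoint}, $|\Phi(z)-\Phi(z')|\asymp|z-z'|^s$ for $z,z'\in V$ with $|z-z'|\le1$. Any subsequential limit $\Psi$ of the mappings $z\mapsto t^{-s}(\Phi(tz)-\Phi(0))$, as $t\to0$, has the required properties.

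Conversely, a mapping that satisfies the estimate has a closed image of positive $\cH^{m/s}$-measure. Hence $s\ge m/n$. If $s=m/n$, rescale in the same way at the preimage of a Lebesgue density point of the image. By the Arzel\`a--Ascoli theorem there is a limit that satisfies the same estimate, and its image is all of $\R^n$. This would be a homeomorphism from $\R^m$ onto $\R^n$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Label the children of a cube by $b^d$ digits, with the digit $0$ denoting the concentric child. Cubes of generation $j$ then correspond to words of length $j$.

Let $c_i=\lceil\sqrt i\,\rceil$ for $i\ge1$. Since $b\ge5$,
\begin{equation}\label{codes}
b^{dc_i}\ge2(i+1).
\end{equation}
We may therefore fix distinct words $u_{i,0},\dots,u_{i,i}$ of length $c_i$. For $0\le t\le i$, an \emph{$i$-block of type $t$} consists of $u_{i,t}$, followed by $t$ zeros, followed by $i-t$ arbitrary digits. We call these $t$ zeros \emph{prescribed} and the last $i-t$ digits \emph{free}. Let $\cF$ consist of all words
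\begin{equation}\label{words}
B_1\cdots B_{i-1}\,u_{i,t}\,0^s,\qquad i\ge1,\quad0\le s<t\le i,
\end{equation}
where each $B_l$ is an $l$-block of any type. The length of a block does not depend on its type, and its initial digits determine its type. So if one word of $\cF$ is a proper prefix of another, then the next digit is $0$. Thus $\cF$ is a pattern. Let $\Phi$ be given by Proposition \ref{pattern}. Its dilatation satisfies the asserted bound by Proposition \ref{step}.

We first check Sobolev regularity. Fix $i$, $t$, $s$, and the types $t_1,\dots,t_{i-1}$ of the blocks in \eqref{words}. There are $\prod_{l<i}b^{d(l-t_l)}$ corresponding cubes $Q$. Each has $N(Q)=t_1+\dots+t_{i-1}+s$, and so
$$b^{dN(Q)}|Q|=2^d\prod_{l\le i}b^{-dc_l}\prod_{l<i}b^{-d(l-t_l)}.$$
Summing over all choices and using \eqref{codes}, we get
$$\sum_{Q\in\cF}b^{dN(Q)}|Q|\le2^d\sum_{i\ge1}i\prod_{l\le i}(l+1)b^{-dc_l}\le2^d\sum_{i\ge1}i2^{-i}<\infty.$$
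For almost every $y$, either $N(y)=0$ or $N(y)=N(Q)+1$, where $Q$ is the smallest member of $\cF$ containing $y$. Since $\lambda^p=b^d$, it follows that $\int_{[-1,1]^d}\lambda^{pN(y)}\,dy<\infty$. By \eqref{deriv}, $\Phi\in W^{1,p}_{\loc}(\R^n;\R^n)$.

Now fix $\alpha$ as in \eqref{beta}, and put
$$\theta=\frac pd\Big(1-\frac m\alpha\Big)\in(0,1],\qquad t_i=\max\{0,\lfloor\theta i\rfloor-2c_i\}.$$
Then $\beta:=\beta(p,\alpha)=d(1-\theta)$. Let $E_\alpha$ be the compact set of points that have an address $B_1B_2\cdots$ in which each $B_i$ is an $i$-block of type $t_i$. Among the first $j$ digits of such an address, let $N_j$ be the number of prescribed zeros and $M_j$ the number of free digits. The first $i$ blocks have total length comparable to $i^2$, while $c_i=o(i)$ and $t_i=\theta i+o(i)$. Hence
\begin{equation}\label{densities}
N_j/j\to\theta,\qquad M_j/j\to1-\theta.
\end{equation}
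We claim that moreover
\begin{equation}\label{surplus}
M_j-(1-\theta)j\to+\infty.
\end{equation}
For large $i$, block $i$ contributes $i-t_i-(1-\theta)(i+c_i)\ge c_i$ to this difference. The first $i$ blocks therefore contribute at least $\frac23i^{3/2}-O(1)$. An initial part of the next block subtracts at most $O(i)$. This proves \eqref{surplus}.

The set $E_\alpha$ is covered by $b^{dM_j}$ cubes of generation $j$, so $\dim E_\alpha\le\beta$ by \eqref{densities}. Choosing the free digits independently and uniformly defines a probability measure on $E_\alpha$. A ball of radius $b^{-j}$ meets at most $3^d$ cubes of generation $j$. Its measure is therefore at most $3^db^{-dM_j}$, which is $o(b^{-j\beta})$ by \eqref{surplus}. The mass distribution principle gives $\cH^\beta(E_\alpha)=\infty$, and in particular $\dim E_\alpha=\beta$.

A prefix of one of these addresses belongs to $\cF$ exactly when it is followed by a prescribed zero. So its prefix $Q$ of length $j$ has $N(Q)=N_j$. By \eqref{twopoint} and \eqref{densities},
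$$|\Phi(z)-\Phi(z')|=|z-z'|^{1-\theta d/p+o(1)}=|z-z'|^{m/\alpha+o(1)}$$
as $|z-z'|\to0$, uniformly for $z,z'\in E_\alpha+V$. Given $F\subseteq E_\alpha+V$, split it into countably many pieces of small diameter. On each piece, $\Phi$ and its inverse are H\"older continuous with exponents as close as we like to $m/\alpha$ and $\alpha/m$. Hence $\dim\Phi(F)=(\alpha/m)\dim F$.
\end{proof}

\section{Frequency of distortion in terms of the dilatation}

We identify $\R^2$ with $\mathbb C$ and take $L$ to be the real axis.

\subsection{Weights generated by growing intervals}

Let $U\subseteq\R$ be a nonempty finite union of disjoint nondegenerate compact intervals. We define an increasing family of sets $U_t$, $t>0$. Initially, $U_t$ is obtained by dilating each component of $U$ by the factor $t$ about its midpoint. When some of the intervals touch, we replace them by their union. We then continue to dilate each component about its own midpoint, keeping its length proportional to $t$. After finitely many mergers, a single interval remains. We have $U_1=U$ and $|U_t|=t|U|$.

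For $0<\gamma<1$, define
\begin{equation}\label{weight}
\omega(y)=\gamma\int_0^\infty\mathbf 1_{U_t}(y)\,t^{-\gamma-1}\,dt.
\end{equation}
Then $\omega=t^{-\gamma}$ on $\partial U_t$, and $\omega\ge1$ on $U$. For every bounded interval $J$,
\begin{equation}\label{mass}
\int_J\omega\le\gamma\int_0^\infty\min\{|J|,t|U|\}\,t^{-\gamma-1}\,dt=\frac{|J|^{1-\gamma}|U|^\gamma}{1-\gamma}.
\end{equation}

\begin{lemma}\label{hardy}
For every real-valued $F\in C_c^\infty(\R)$ and every $\xi\in\R$,
$$\left|\xi\int(F^2)'\,\omega\right|\le\gamma\int(\xi^2F^2+F'^2)\,\omega.$$
\end{lemma}

\begin{proof}
For a component $[c-s,c+s]$ of $U_t$, put
$$A=F(c+s)+F(c-s),\qquad B=F(c+s)-F(c-s).$$
Summing over the components, define
$$P(t)=\sum AB=\int_{U_t}(F^2)',\qquad D(t)=\sum\frac{B^2}s,\qquad H(t)=\int_{U_t}(\xi^2F^2+F'^2).$$
The functions $P$ and $H$ are continuous. At a merger, both $B$ and $s$ add, so by the Cauchy--Schwarz inequality $D$ can only jump downward. Both $P$ and $D$ are $O(t)$ as $t\to0$, and both vanish for large $t$.

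Between mergers, $c$ is constant and $ds/dt=s/t$. Let primes on $A$ and $B$ denote derivatives in $s$. Then
\begin{align*}
0&\le(A'+\xi B)^2+\Big(B'+\xi A-(1+\gamma)\frac Bs\Big)^2\\
&=A'^2+B'^2+\xi^2(A^2+B^2)+2\xi\Big((AB)'-(1+\gamma)\frac{AB}s\Big)\\
&\qquad-(1+\gamma)\Big(\Big(\frac{B^2}s\Big)'-\gamma\frac{B^2}{s^2}\Big).
\end{align*}
The quantity $A'^2+B'^2+\xi^2(A^2+B^2)$ is twice the sum of the values of $\xi^2F^2+F'^2$ at $c\pm s$. Multiplying by $st^{-\gamma-1}$ and summing over the components, we obtain
$$0\le2t^{-\gamma}\frac{dH}{dt}-2\xi t^{-\gamma-1}P+2\xi\frac d{dt}(t^{-\gamma}P)-(1+\gamma)\frac d{dt}(t^{-\gamma}D).$$
Integrate over $(0,\infty)$, omitting the merger times. The derivative of $t^{-\gamma}P$ has integral zero. The integral of the derivative of $t^{-\gamma}D$ is the total size of its downward jumps, which is nonnegative. Therefore
$$\xi\int_0^\infty t^{-\gamma-1}P\,dt\le\int_0^\infty t^{-\gamma}\frac{dH}{dt}\,dt=\int(\xi^2F^2+F'^2)\,\omega.$$
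By \eqref{weight}, the left side equals $\gamma^{-1}\xi\int(F^2)'\omega$. Applying this to both $\xi$ and $-\xi$ proves the lemma.
\end{proof}

Let $\cB$ be the Beurling transform, that is, the isometry of $L^2(\mathbb C)$ that takes $\bar\partial\phi$ to $\partial\phi$. Write $\|h\|_\omega^2=\iint|h|^2\omega(y)\,dx\,dy$.

\begin{proposition}\label{beurling}
For every $h\in L^2(\mathbb C)$,
$$\|\cB h\|_\omega^2\le\frac{1+\gamma}{1-\gamma}\,\|h\|_\omega^2.$$
\end{proposition}

\begin{proof}
Since $(\xi F\pm F')^2=\xi^2F^2+F'^2\pm\xi(F^2)'$, Lemma \ref{hardy} gives
$$\int|\xi F-F'|^2\omega\le\frac{1+\gamma}{1-\gamma}\int|\xi F+F'|^2\omega.$$
This extends to complex-valued $F$ by taking real and imaginary parts. Let $\phi\in C_c^\infty(\mathbb C)$, and let $F(y)$ be its Fourier transform in $x$ at frequency $\xi$. The transforms of $2\partial\phi$ and $2\bar\partial\phi$ are $i(\xi F-F')$ and $i(\xi F+F')$. By Plancherel's theorem,
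$$\|\partial\phi\|_\omega^2\le\frac{1+\gamma}{1-\gamma}\,\|\bar\partial\phi\|_\omega^2.$$

If $h\in C_c^\infty(\mathbb C)$, its Cauchy transform $\phi$ is smooth, is $O(1/|z|)$ at infinity, and satisfies $\bar\partial\phi=h$ and $\partial\phi=\cB h$. Apply the last inequality to $\zeta(z/R)\phi(z)$, where $\zeta$ is a smooth cutoff equal to $1$ near the origin. By \eqref{mass}, the terms in which $\zeta$ is differentiated have squared norm $O(R^{-2-\gamma})$. Letting $R\to\infty$ proves the proposition for such $h$. If $h\in L^2$ and $\|h\|_\omega<\infty$, approximate $h$ by test functions in $L^2((1+\omega)\,dx\,dy)$ and use Fatou's lemma.
\end{proof}

\subsection{Area distortion of parallel strips}

For arbitrary sets, the optimal exponent of area distortion is $(1-k)/(1+k)$ \cite{Astala}. For unions of parallel strips, $k$ can be replaced by $k^2$.

\begin{proposition}\label{area}
Let $f\colon\mathbb C\to\mathbb C$ be $K$-quasiconformal, let $M\ge1$, and let $0<\gamma<(1-k^2)/(1+k^2)$. There is a constant $C=C(f,M,\gamma)$ such that
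$$|f([-M,M]\times U)|\le C|U|^\gamma$$
for every finite union $U\subseteq[-M,M]$ of nondegenerate compact intervals.
\end{proposition}

\begin{proof}
Let $\mu$ be the Beltrami coefficient of $f$ on $(-2M,2M)^2$, extended by zero. The principal solution $f_0$ of $\bar\partial f_0=\mu\,\partial f_0$ is quasiconformal and satisfies
$$\bar\partial f_0=h:=\sum_{j\ge0}(\mu\cB)^j\mu,\qquad\partial f_0=1+\cB h,$$
with convergence in $L^2$; see \cite[Chapter 5]{AIM}. The mapping $f\circ f_0^{-1}$ is conformal on $f_0((-2M,2M)^2)$, so its derivative is bounded on $f_0([-M,M]^2)$. It therefore suffices to prove the estimate for $f_0$.

Let $\omega$ be the weight \eqref{weight} associated with $U$. Our assumption on $\gamma$ says precisely that $k^2(1+\gamma)/(1-\gamma)<1$. By Proposition \ref{beurling}, the series also converges in the norm $\|\cdot\|_\omega$, and
$$\|\cB h\|_\omega^2\le C(k,\gamma)\|\mu\|_\omega^2\le C|U|^\gamma,$$
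where the second inequality follows from \eqref{mass}. Since $\omega\ge1$ on $U$,
$$|f_0([-M,M]\times U)|\le\int_{[-M,M]\times U}|1+\cB h|^2\le4M|U|+2\|\cB h\|_\omega^2\le C|U|^\gamma.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{dilatation}]
We may assume that $\alpha\le2$. Fix $\alpha'\in(1,\alpha)$, an integer $M\ge1$, and $\gamma$ as in Proposition \ref{area}. For a closed dyadic interval $J\subseteq[-M,M]$ of length $r\le1$, divide $[-M,M]\times J$ into $2M/r$ squares $R$. Call $J$ \emph{heavy} if $\sum_R(\diam f(R))^{\alpha'}\ge1$. By H\"older's inequality and \eqref{qs}, a heavy interval satisfies
$$|f([-M,M]\times J)|\ge c\,r^{2/\alpha'-1},$$
with $c>0$ independent of $J$. If there are $N$ heavy intervals of length $r$, then Proposition \ref{area}, applied to their union, gives $cNr^{2/\alpha'-1}\le C(Nr)^\gamma$. That is,
$$N\le Cr^{-\beta'},\qquad\beta'=1-\frac2{1-\gamma}\Big(1-\frac1{\alpha'}\Big).$$

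Suppose that $|y|<M$ and $\dim f([-M,M]\times\{y\})>\alpha'$. This image has infinite $\cH^{\alpha'}$-measure, so all sufficiently short dyadic intervals containing $y$ are heavy. The set of such $y$ is therefore empty if $\beta'<0$. Otherwise, it is a countable union of sets of upper box dimension at most $\beta'$. Take the union over $M$, and then let $\alpha'\uparrow\alpha$ and $\gamma\uparrow(1-k^2)/(1+k^2)$. Since $2/(1-\gamma)\to1+1/k^2$, we obtain \eqref{smirnov} and the assertion for $\alpha>1+k^2$.

For the converse, apply Theorem \ref{main} with $n=2$, $m=1$, and $p=C/k^2$. If the absolute constant $C$ is large enough, then $p\ge p_0(2)$ and $1+C(2)/\sqrt p\le1+2k\le K$. The resulting mapping is $K$-quasiconformal, and \eqref{spectrum} gives the stated dimension.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Assouad} P. Assouad, \emph{Plongements lipschitziens dans $\R^n$}, Bull. Soc. Math. France \textbf{111} (1983), 429--448.

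\bibitem{Astala} K. Astala, \emph{Area distortion of quasiconformal mappings}, Acta Math. \textbf{173} (1994), 37--60.

\bibitem{AIM} K. Astala, T. Iwaniec, and G. Martin, \emph{Elliptic partial differential equations and quasiconformal mappings in the plane}, Princeton University Press, 2009.

\bibitem{BMT} Z. M. Balogh, R. Monti, and J. T. Tyson, \emph{Frequency of Sobolev and quasiconformal dimension distortion}, J. Math. Pures Appl. \textbf{99} (2013), 125--149.

\bibitem{BTW} Z. M. Balogh, J. T. Tyson, and K. Wildrick, \emph{Quasiconformal mappings that highly distort dimensions of many parallel lines}, arXiv:1601.07205.

\bibitem{BHW} C. J. Bishop, H. Hakobyan, and M. Williams, \emph{Quasisymmetric dimension distortion of Ahlfors regular subsets of a metric space}, Geom. Funct. Anal. \textbf{26} (2016), 379--421.

\bibitem{DT} G. David and T. Toro, \emph{Reifenberg flat metric spaces, snowballs, and embeddings}, Math. Ann. \textbf{315} (1999), 641--710.

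\bibitem{GV} F. W. Gehring and J. V\"ais\"al\"a, \emph{Hausdorff dimension and quasiconformal mappings}, J. London Math. Soc. (2) \textbf{6} (1973), 504--512.

\bibitem{Guth} L. Guth, \emph{Area-expanding embeddings of rectangles}, preprint, 2007.

\bibitem{Heinonen} J. Heinonen, \emph{Lectures on analysis on metric spaces}, Springer, 2001.

\bibitem{Hirsch} M. W. Hirsch, \emph{Differential topology}, Springer, 1976.

\bibitem{Ivrii} O. Ivrii, \emph{Quasicircles of dimension $1+k^2$ do not exist}, arXiv:1511.07240.

\bibitem{Jerrard} R. L. Jerrard, \emph{Lower bounds for generalized Ginzburg--Landau functionals}, SIAM J. Math. Anal. \textbf{30} (1999), 721--746.

\bibitem{Kuiper} N. H. Kuiper, \emph{On $C^1$-isometric imbeddings I, II}, Indag. Math. \textbf{17} (1955), 545--556, 683--689.

\bibitem{LSU} M. T. Lacey, E. T. Sawyer, and I. Uriarte-Tuero, \emph{Astala's conjecture on distortion of Hausdorff measures under quasiconformal maps in the plane}, Acta Math. \textbf{204} (2010), 273--292.

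\bibitem{LP} M. Lewicka and M. R. Pakzad, \emph{Convex integration for the Monge--Amp\`ere equation in two dimensions}, Anal. PDE \textbf{10} (2017), 695--727.

\bibitem{NR} A. Naor and K. Ren, \emph{A threshold phenomenon for embeddings of Euclidean snowflakes and impossibility of dimension reduction}, arXiv:2609.01079.

\bibitem{Nash} J. Nash, \emph{$C^1$ isometric imbeddings}, Ann. of Math. (2) \textbf{60} (1954), 383--396.

\bibitem{PTU} I. Prause, X. Tolsa, and I. Uriarte-Tuero, \emph{Hausdorff measure of quasicircles}, arXiv:0912.3365.

\bibitem{Sandier} E. Sandier, \emph{Lower bounds for the energy of unit vector fields and applications}, J. Funct. Anal. \textbf{152} (1998), 379--403.

\bibitem{Smirnov} S. Smirnov, \emph{Dimension of quasicircles}, Acta Math. \textbf{205} (2010), 189--197.

\bibitem{Tyson} J. T. Tyson, \emph{Quasiconformal and Sobolev distortion of dimension}, arXiv:2603.11217.

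\bibitem{Vaisala} J. V\"ais\"al\"a, \emph{Lectures on $n$-dimensional quasiconformal mappings}, Lecture Notes in Math. 229, Springer, 1971.

\end{thebibliography}

\end{document}
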